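\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Prompt Processes, Poisson's Kernel and Universal Limits\\
on the Conductance Fluctuations of Chaotic Quantum Dots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conductance distribution implied by Poisson's kernel for {\it any}
number of channels and {\it any} average scattering matrix, including direct
transmission between the leads. We prove that prompt processes cannot raise the
variance of the dimensionless conductance above $1/4$, $1/6$ and $1/8$ in the
orthogonal, unitary and symplectic classes. The first and last constants are
optimal. In the unitary class the bound improves to $1/8+O(g^{-2})$, where $g$
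is the total flux entering the equilibrated component, and this $1/8$ is optimal.
We also prove that the distribution has sub-Gaussian tails for $g\ge1$, and that
it becomes Gaussian at the rate $1/g$ unless its variance tends to zero. Its mean
and variance are given explicitly up to $O(1/g)$. All estimates are uniform in
the number of channels and in the average scattering matrix.
\end{abstract}
\maketitle

Waves that cross a complex system interfere, and the transmitted flux fluctuates
as the energy or the shape is varied.

In a chaotic quantum dot with ideal leads these fluctuations are {\it universal}.
For two equal, wide leads the dimensionless conductance $T$ has variance
$1/(8\beta)$, where $\beta$ labels the symmetry class \cite{ideal}, and its whole
distribution $w(T)$ is by now well understood \cite{review}.

A real dot, like a nucleus, also responds {\it promptly}: part of the wave is
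reflected at a contact or crosses along a short path. The prompt response fixes
the average, or {\it optical}, scattering matrix. The statistics of the
{\it equilibrated} remainder is then given by Poisson's kernel \cite{hua}, which
follows both from information theory \cite{mps} and from a random Hamiltonian
\cite{brouwer}. Baranger and Mello \cite{bm} applied it to dots with one mode in
each lead. They found that prompt processes reshape $w(T)$ completely, and can
even split it into two peaks.

Later work on many modes has dealt mostly with prompt {\it reflection}. The mean
and variance of $T$ are known for many channels with tunnel barriers
\cite{iwz,bb}. The joint density of the transmission eigenvalues has been found
when one lead is ideal \cite{kanzieper}, and moments have been expanded in powers
of the barrier reflectivity \cite{novaes}. For individual elements of the
scattering matrix there are exact integrals for low moments \cite{vwz}, which
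carry over to direct processes by a change of basis \cite{ew}, and the Gaussian
limit has been derived \cite{awm,guhr}. To our knowledge these results do not
limit the width of $w(T)$ for a general optical matrix, nor do they control its
shape.

Here we address both questions, with no restriction on the prompt response or on
the number of channels. We first recall the ensemble and state the results, and
then give the proofs.

{\it Poisson's Kernel}---
Let the leads carry $N_1$ and $N_2$ channels, with $n=N_1+N_2$. The scattering
matrix $S$ is a complex unitary matrix of dimension $d$. For $\beta=2$ we have
$d=n$ and put $\sigma=0$. For $\beta=1$ we have $d=n$ and $S^T=\sigma S$ with
$\sigma=1$. For $\beta=4$ we have $d=2n$; multiplying by the antisymmetric unit
in spin space, which leaves $T$ unchanged, we get $S^T=\sigma S$ with
$\sigma=-1$. We write $\tr=(n/d)\Tr$, so that a Kramers pair counts once. If
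$\Lambda_1,\Lambda_2$ project on the two leads,
\begin{equation}
T=\tr(\Lambda_2S\Lambda_1S^\dagger).
\end{equation}

The optical matrix $Z=\av S$ is any matrix with the symmetry of $S$ and operator
norm less than one. Define
\begin{equation}
F=S-Z,\qquad \Gamma=1-ZZ^\dagger,\qquad \Gamma'=1-Z^\dagger Z,\qquad g=\tr\Gamma .
\end{equation}
Thus $F$ is the equilibrated component and $g$ is the total flux it carries.
With respect to the normalized invariant measure $d\mu$, Poisson's kernel is
\begin{equation}\label{poisson}
p(S)=|k(S)|^2,\qquad k(S)=\frac{(\det\Gamma)^{\nu/2}}{\det(1-SZ^\dagger)^{\nu}},
\end{equation}
where $\nu=d$ for $\beta=2$ and $\nu=(d+\sigma)/2$ otherwise. It has the
{\it reproducing property} $\av{f(S)}=f(Z)$ for every polynomial $f$ in the
elements of $S$ \cite{hua,mps}.

{\it Transport with Arbitrary Prompt Processes}---
Our first result involves no limit.

(I) {\it For all $N_1$, $N_2$ and $Z$,}
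\begin{equation}\label{bound}
\var T\le
\begin{cases}
\dfrac14\,\dfrac{n+2}{n+3}, & \beta=1,\\[2ex]
\min\Bigl\{\dfrac16,\ \dfrac18+\dfrac{g+1}{2g^3}\Bigr\}, & \beta=2,\\[2ex]
\dfrac18, & \beta=4.
\end{cases}
\end{equation}
{\it The supremum of $\var T$ over all dots is exactly $1/4$ for $\beta=1$ and
exactly $1/8$ for $\beta=4$. For $\beta=2$ the supremum over dots with $g\ge g_0$
tends to $1/8$ as $g_0\to\infty$. In all classes we also have $\var T\le g/4$.}

To describe the shape of $w(T)$ we introduce
\begin{equation}
A=\Lambda_2-\frac{\tr(\Lambda_2\Gamma)}g,\qquad
B=\Lambda_1-\frac{\tr(\Lambda_1\Gamma')}g,\qquad C=BZ^\dagger A,
\end{equation}
and the sum of the direct and the Hauser--Feshbach transmissions,
\begin{equation}
T_0=\tr(\Lambda_2Z\Lambda_1Z^\dagger)+\frac{\tr(\Lambda_2\Gamma)\tr(\Lambda_1\Gamma')}{g}.
\end{equation}

(II) {\it Let $g\ge1$, and let $w_G$ be the Gaussian with the mean and variance
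of $T$. Then}
\begin{gather}
\int|w(T)-w_G(T)|\,dT\le\frac{c_1}{g\var T},\label{tv}\\
{\rm Prob}\bigl(|T-T_0|>x\bigr)\le2e^{-c_2x^2}\qquad(x>0),\label{tail}\\
\av T=T_0+\Bigl(1-\frac2\beta\Bigr)\frac{\tr[(A\Gamma)^2]}{g}+O(1/g),\label{mean}\\
\var T=\frac2\beta\left\{\frac{\tr[(A\Gamma)^2]\,\tr[(B\Gamma')^2]}{g^2}
+\frac{2\tr(C\Gamma C^\dagger\Gamma')}{g}
+\frac{2\,|\tr(C\Gamma Z)|^2}{g^2}\right\}+O(1/g).\label{variance}
\end{gather}
{\it The positive constants $c_1,c_2$ and those in the error terms are absolute.
Equation (\ref{tv}) also holds for any polynomial linear statistic of the
transmission eigenvalues, such as the shot-noise power, with $c_1$ depending only
on the polynomial.}

No relation between $g$ and $n$ is assumed, so most channels may be almost
closed. The mean is also accessible from Refs.~\cite{vwz,ew}. Without direct
transmission, Eqs.~(\ref{mean}) and (\ref{variance}) describe the case treated
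diagrammatically in Ref.~\cite{bb}. For equal leads with a common barrier
transparency $\Gamma_0$ they give the familiar weak-localization correction
$(1-2/\beta)\Gamma_0/4$ and variance $[1+(1-\Gamma_0)^2]/(8\beta)$.

{\it Bound on the Variance}---
Let $H$ be the closure in $L^2(d\mu)$ of the polynomials in the elements of $S$.
We call its members {\it analytic}, and denote by $P$ the orthogonal projector on
$H$. Both $k$ and $1/k$ are uniform limits of polynomials, so $kH=H$. For
matrix-valued functions projectors act on each element, and the scalar product is
$(X,Y)=\int\tr(X^\dagger Y)\,d\mu$.

We start from the fact that every real $W\in L^2$ obeys
\begin{equation}\label{garsia}
\var W\le2\,\|(1-P)Wk\|^2 .
\end{equation}
To see this, take $\av W=0$ and let $f$ be the orthogonal projection of $W$ on
$H$ in $L^2(p\,d\mu)$. Then $\av f=0$, and $\av{f^2}=\av f^2=0$ by the
reproducing property. Hence $f$ and $f^*$ are orthogonal. Since $W$ is real,
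Bessel's inequality gives $\av{W^2}\ge2\av{|f|^2}$. Therefore
$\|(1-P)Wk\|^2=\av{W^2}-\av{|f|^2}\ge\av{W^2}/2$. For $n=1$ this link between the
variance and the Hankel operator $(1-P)WP$ is classical \cite{peller}.

We apply Eq.~(\ref{garsia}) to
\begin{equation}
W=\tr(A_0SB_0S^\dagger)=4T-n,\qquad A_0=2\Lambda_2-1,\quad B_0=2\Lambda_1-1 .
\end{equation}
The optical matrix now enters only through the unit vector $k$. We use two facts
of harmonic analysis, which are standard tools in the theory of Toeplitz
operators \cite{upmeier}.

First, under the symmetry operations $S\to USV$ (with $V=U^T$ for $\beta=1,4$),
$L^2(d\mu)$ splits into inequivalent irreducible spaces $\mathcal V_\lambda$,
labeled by integers $\lambda_1\ge\dots\ge\lambda_n$. The space $H$ is the sum of
those with $\lambda_n\ge0$. The projector $P_\lambda$ has kernel
$\dim\mathcal V_\lambda\;\varphi_\lambda(SS'^\dagger)$, where $\varphi_\lambda$
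is the Jack polynomial normalized to one at the identity \cite{hua,fk}. Put
$\theta=\beta/2$ and $l_i=\lambda_i+\theta(n-i)$, and let $e_i$ be the unit
vectors. Pieri's rule \cite{macdonald} states that multiplying
$\varphi_\lambda(X)$ by $\tr X^{\pm1}$ gives
$\sum_ic_i^\pm(\lambda)\varphi_{\lambda\pm e_i}(X)$, with
\begin{equation}
c_i^\pm(\lambda)=\prod_{j\ne i}\Bigl(1\pm\frac{\theta}{l_i-l_j}\Bigr).
\end{equation}
By Schur's lemma the operator $\tr(S^{\mp1}P_\mu S^{\pm1})$ is a scalar on
$\mathcal V_\lambda$. Its kernel shows that this scalar is the coefficient of
$\varphi_\mu$ in Pieri's rule. Thus, for $h\in\mathcal V_\lambda$,
\begin{equation}\label{pieri}
\|P_{\lambda\pm e_i}(S^{\pm1}h)\|^2=c_i^\pm(\lambda)\|h\|^2,
\end{equation}
and $S^{\pm1}h$ has no other components.

Second, {\it on column-vector functions the projectors $P_\lambda$ and
$S^\dagger P_\mu S$ commute.} Both commute with the action $v(S)\to Vv(USV)$, so
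it suffices that this action contain no representation twice. The highest weight
of $\mathcal V_\lambda$ is $2\lambda$ for $\beta=1$, the pair $(\lambda;\lambda)$
for $\beta=2$, and $(\lambda_1,\lambda_1,\dots,\lambda_n,\lambda_n)$ for
$\beta=4$. The vector index shifts one entry by one unit in a fixed direction. In
each case both $\lambda$ and the shifted entry can be read off from the result,
which proves the claim. The same holds for row vectors, with $S$ acting from the
right.

Now let $\phi\perp H$, write $\phi_\mu=P_\mu\phi$ and $k_\lambda=P_\lambda k$,
and define the matrix functions
\begin{equation}
\Phi_\mu=P(\phi_\mu S)\,S^\dagger,\qquad \Psi_\lambda=(1-P)(S^\dagger k_\lambda),
\end{equation}
with sums $\Phi$ and $\Psi$. By Eq.~(\ref{pieri}), $\Psi_\lambda$ vanishes unless
$\lambda_n=0$, and its elements lie in $\mathcal V_{\lambda-e_n}$. Likewise
$\Phi_\mu$ vanishes unless $\mu_n=-1$ and $\mu_{n-1}\ge0$. By the commutation
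just proved, its elements lie in $\mathcal V_\mu$. For these labels
\begin{equation}\label{norms}
\|\Phi_\mu\|^2=c_n^+(\mu)\|\phi_\mu\|^2,\qquad
\|\Psi_\lambda\|^2=c_n^-(\lambda)\|k_\lambda\|^2 .
\end{equation}
For any matrix $X$ whose elements are polynomials in those of $S$, we then have
\begin{equation}\label{key}
\bigl(\phi,\tr(XS^\dagger)k\bigr)=(\phi S,Xk)=\bigl(P(\phi S),Xk\bigr)
=(\Phi,XS^\dagger k)=(\Phi,X\Psi).
\end{equation}
The second equality holds because $Xk$ is analytic. The last holds because
$XP(S^\dagger k)$ is analytic while $P\Phi=0$. The point of Eq.~(\ref{key}) is
that $c_n^+$ is small precisely when $c_n^-$ is large.

Take $X=A_0SB_0$. The term $(\Phi_\mu,A_0SB_0\Psi_\lambda)$ vanishes unless
$\mu=\lambda-e_n+e_i$ with $i<n$. It then equals
$(\Pi_{\lambda i}S^\dagger A_0\Phi_\mu,\Pi_{\lambda i}B_0\Psi_\lambda)$, where the
$\Pi_{\lambda i}=P_{\lambda-e_n}S^\dagger P_\mu S$ are mutually orthogonal
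projectors. Call the squared norms of these two vectors $a_{\lambda i}$ and
$b_{\lambda i}$. At fixed $\mu$ the $a_{\lambda i}$ sum to at most
$\|\Phi_\mu\|^2$, so $\sum a_{\lambda i}/c_n^+(\mu)\le\|\phi\|^2$. The
Cauchy--Schwarz inequality and the supremum over $\phi$ give
\begin{equation}\label{master}
\|(1-P)Wk\|^2\le\sum_{\lambda:\,\lambda_n=0}\ \sum_{i<n}c_n^+(\lambda-e_n+e_i)\,b_{\lambda i},
\qquad \sum_{i<n}b_{\lambda i}\le c_n^-(\lambda)\|k_\lambda\|^2 .
\end{equation}
Only those $i$ occur for which $\lambda+e_i$ is nonincreasing. Since $l_n=0$,
\begin{equation}\label{product}
c_n^+(\lambda-e_n+e_i)\,c_n^-(\lambda)=f_2(l_i)\prod_{j\ne i,n}f_1(l_j),
\qquad f_r(l)=1+\frac{\theta(r-\theta)}{l(l+r)} .
\end{equation}

It remains to bound this product. For $\beta=4$ we have $f_2=1$ and $0<f_1<1$,
so it is at most $1$. For $\beta=2$ we have $f_1=1$ and $l_i\ge1$, so it is at
most $4/3$. For $\beta=1$ both functions decrease. Here $l_j\ge(n-j)/2$ for
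$j\ge i$, while $l_j\ge(n-j+2)/2$ for $j<i$ because $\lambda_j>\lambda_i$. Using
$f_2(l)=f_1(l)f_1(l+\frac12)f_1(l+1)$, we find that the product is at most
\begin{equation}
\prod_{s=1}^{n+1}f_1(s/2)=\prod_{s=1}^{n+1}\frac{(s+1)^2}{s(s+2)}=2\,\frac{n+2}{n+3}.
\end{equation}
Since $\var T\le\|(1-P)Wk\|^2/8$, this proves the three bounds in
Eq.~(\ref{bound}) that do not involve $g$.

To bring in $g$, consider the operator $Dh=\tr[S(1-P)(S^\dagger h)]$ on $H$. On
$\mathcal V_\lambda$ it equals $D_\lambda=c_n^-(\lambda)\ge1$ if $\lambda_n=0$,
and zero otherwise. The reproducing property gives
$(1-P)(S^\dagger k)=F^\dagger k$, so $Dk=[g-\tr(FZ^\dagger)]k$. Hence $D$ has
mean $g$ under the weights $\|k_\lambda\|^2$. In particular the labels with
$\lambda_n=0$ have total weight at most $g$, and Eq.~(\ref{master}) yields
$\var T\le g/4$.

We now refine the case $\beta=2$. With $\mu=\lambda-e_n+e_i$ we have
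$b_{\lambda i}=\|P_\mu(k_\lambda SB_0S^\dagger)\|^2$. Only the component
$P_{\lambda+e_i}(k_\lambda S)$ contributes to this projection, so
$b_{\lambda i}\le c_i^+(\lambda)\|k_\lambda\|^2$. Evaluate the partial fraction
expansion $\prod_j[1+1/(z-l_j)]=1+\sum_ic_i^+/(z-l_i)$ at $z=-1$, where it
vanishes, and at $z=-2$. The difference is
\begin{equation}
\sum_{i\le n}\frac{c_i^+(\lambda)}{(l_i+1)(l_i+2)}=\prod_{j\le n}\frac{l_j+1}{l_j+2}
=\frac1{2D_\lambda}\prod_{j<n}f_2(l_j)\le\frac1{D_\lambda},
\end{equation}
because the $l_j$ with $j<n$ are distinct positive integers and
$\prod_{l\ge1}f_2(l)=2$. Also $f_2(l)-1\le2/[(l+1)(l+2)]$ for $l\ge1$. Thus
Eq.~(\ref{master}) becomes
\begin{equation}\label{refined}
\|(1-P)Wk\|^2\le\sum_{\lambda:\,\lambda_n=0}\bigl(1+2D_\lambda^{-2}\bigr)\|k_\lambda\|^2 .
\end{equation}
The variance of $D$ is $\|(1-P)\tr(ZS^\dagger)k\|^2$. This is at most $1$, by
Eq.~(\ref{key}) with $X=Z$, Eq.~(\ref{norms}), and
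$c_n^+(\lambda-e_n)c_n^-(\lambda)=1$. For $x\ge1$,
\begin{equation}
\frac1{x^2}\le\frac1{g^2}-\frac{2(x-g)}{g^3}+\frac{(g+2)(x-g)^2}{g^3};
\end{equation}
indeed equality holds when $g+2$ is replaced by $(g+2x)/x^2$. The right side is
positive at $x=0$. Averaging it over $x=D$ bounds Eq.~(\ref{refined}) by
$1+4(g+1)/g^3$, which completes Eq.~(\ref{bound}).

Finally we exhibit extremal dots. Take $N_1=N_2=N$, and use the odd and even
combinations of corresponding channels of the two leads. In this basis let
$Z={\rm diag}(0,xJ)$, where $J$ is the identity, or the antisymmetric unit for
$\beta=4$. Poisson's kernel is the distribution of
$Z+\Gamma^{1/2}U(1+Z^\dagger U)^{-1}\Gamma'^{1/2}$, with $U$ in the circular
ensemble \cite{mps,brouwer}. As $x\to1$ this matrix tends almost surely to
${\rm diag}(U_0,J)$. By invariance, $U_0$ belongs to the $N$-channel circular
ensemble. In the limit $g=N$ and $T=\frac12[N-{\rm Re}\tr(J^\dagger U_0)]$.
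Pieri's rule gives $\av{|\tr J^\dagger U_0|^2}=c_1^+(0)c_1^-(e_1)$, whence
\begin{equation}\label{extremal}
\var T\to\frac{N}{8[1+\theta(N-1)]} .
\end{equation}
This tends to $1/4$ for $\beta=1$ as $N\to\infty$. It equals $1/8$ for $\beta=2$
and every $N$, and for $\beta=4$ and $N=1$. Result (I) is proved.

{\it A Loop Equation for Poisson's Kernel}---
For (II) we combine integration by parts with Stein's method, as has been done
for other matrix ensembles \cite{loop,stein}. What is needed here is a family of
vector fields whose divergence does not contain $n$. Put
\begin{equation}
R=SF^\dagger=1-SZ^\dagger=\Gamma-FZ^\dagger,\qquad
R'=S^\dagger F=1-S^\dagger Z=\Gamma'-F^\dagger Z,
\end{equation}
and let $\tau=\tr R$, so that $\tau^*=\tr R'$. With $y=\tr FF^\dagger$, unitarity
gives
\begin{equation}\label{tau}
2\,{\rm Re}\,\tau=g+y .
\end{equation}

A {\it word} is a product of letters $S$, $S^\dagger$ and of constant matrices of
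bounded operator norm. By a {\it trace} we mean $\tr$ of a word, or a bounded
linear combination of such terms. Below, $c$ denotes constants that depend only
on the lengths of the words and on these bounds, never on $n$ or $Z$. For a
random quantity, $X=O(a)$ means $\|X\|_q\equiv\av{|X|^q}^{1/q}\le c_qa$ for every
finite $q$. We assume $g\ge1$.

For a word $M$ let $\partial_M$ be the derivative along the complex vector field
\begin{equation}
\delta S=(n/d)^2(V+\sigma V^T),\qquad
\delta S^\dagger=-S^\dagger\,\delta S\,S^\dagger,\qquad V=RMF .
\end{equation}
Write $\alpha=2/\beta-1$ and $\{u,v\}=\tr(Ru)\tr(vF)+\alpha\tr[Ru(vF)^T]$. Then
for every continuously differentiable $X$,
\begin{equation}\label{loop}
\av{X\,\mathcal DM}=\av{\partial_MX},\qquad
\mathcal DM=\sum_{M=uS^\dagger v}\{uS^\dagger,S^\dagger v\}-\sum_{M=uSv}\{u,v\},
\end{equation}
where the sums run over the letters of $M$.

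To prove this, use the independent elements of $S$ as complex coordinates, with
$S^\dagger=S^{-1}$. Since $d\mu\propto(\det S)^{-\nu}\prod dS_{ab}$, locally
$p\,d\mu\propto(\det R\det F)^{-\nu}\prod dS_{ab}$. Omit for a moment the factor
$(n/d)^2$. An occurrence $V=uSv$ contributes $\Tr u\Tr v+\sigma\Tr(uv^T)$ to the
flat divergence. The occurrences in the outer factors $R$ and $F$ therefore give
$(d+\sigma)[\Tr(RM)-\Tr(Z^\dagger MF)]$. The logarithmic derivative of the
density is $\nu\Tr[(Z^\dagger R^{-1}-F^{-1})\,\delta S]$, which is exactly the
opposite. Only the letters of $M$ remain, and they give $-\mathcal DM$.
Integration by parts yields Eq.~(\ref{loop}).

Call $Y$ a {\it divergence} if $\av{XY}=\av{\partial X}$ for all $X$, where
$\partial$ is a bounded linear combination of operators $\tau^{-1}\partial_M$ and
$\tau^{*-1}\partial_M$. Divergences have zero mean. They are closed under complex
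conjugation, which sends $\partial_M$ to $-\partial_{M^\dagger}$. If $W$ is a
trace, each term of $\partial_MW$ contains $R$ and $F$, or their transposes.
Hence $|\partial_MW|\le cy$, and Eq.~(\ref{tau}) gives the pointwise bounds
\begin{equation}\label{pointwise}
|\partial W|\le c,\qquad |\partial_M\tau^{-1}|+|\partial_M\tau^{*-1}|\le c/g .
\end{equation}
Replacing $X$ by $X/\tau^*$ in Eq.~(\ref{loop}), we see that $\mathcal DM/\tau^*$
differs from a divergence by at most $c/g$.

Suppose that a trace has the form $W=m+Y+r$, with $m$ constant and $Y$ a
divergence. Take $X=(W-m)^*|W-m|^{q-2}$ with $q$ even. Equation
(\ref{pointwise}) and H\"older's inequality give
$\|W-m\|_q^2\le cq+\|W-m\|_q\|r\|_q$, so that
\begin{equation}\label{moment}
\|W-m\|_q\le c\sqrt q+\|r\|_q .
\end{equation}

We use Eq.~(\ref{loop}) with $M=\omega S^\dagger$. Separating the last letter,
\begin{equation}\label{rec}
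\tau^*\tr(\omega F^\dagger)=\mathcal D(\omega S^\dagger)
+\sum_{\omega=uSv}\tr(Ru)\tr(vR')
-\sum_{\omega=uS^\dagger v}\tr(uF^\dagger)\tr(S^\dagger vR')+\alpha E .
\end{equation}
Here the trace $E$ collects the terms with a transpose, and $|E|\le cy$. We claim
that {\it every trace satisfies}
\begin{equation}\label{linear}
W-\av W=O(1),\qquad W-\av W=Y+O(1/g)\quad\text{with $Y$ a divergence.}
\end{equation}

For constant $\omega$ the sums in Eq.~(\ref{rec}) are empty and $E/\tau^*$ is
bounded. Equation (\ref{moment}) then gives
\begin{equation}\label{one}
\|\tr(\omega F^\dagger)\|_q\le c\sqrt q .
\end{equation}
In particular $\tau=g+O(1)$ and $y=g+O(1)$. It follows that any trace containing
a factor $F$, $F^\dagger$, $R$ or $R'$ is $O(g)$. Indeed, on substituting
$S=Z+F$, the terms linear in $F$ or $F^\dagger$ are $O(1)$, and the others are
bounded by $cy$. If two such traces have means $m_1,m_2$ and fluctuations
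$\delta_1,\delta_2=O(1)$, then $|\tau|\ge g/2$ implies
\begin{equation}\label{expand}
\frac{(m_1+\delta_1)(m_2+\delta_2)}{\tau^*}
=\frac{m_1m_2}g+\frac{m_2}g\delta_1+\frac{m_1}g\delta_2
-\frac{m_1m_2}{g^2}(\tau^*-g)+O(1/g).
\end{equation}

We prove the first half of Eq.~(\ref{linear}) by induction on the number of
letters. After conjugating and permuting cyclically, we may take
$W=\tr(\omega S^\dagger)=\tr(\omega Z^\dagger)+\tr(\omega F^\dagger)$. The first
term is shorter than $W$. For the second, divide Eq.~(\ref{rec}) by $\tau^*$. All
traces in the two sums are shorter than $W$, except $\tr(S^\dagger vR')$ when $u$
is constant. In that case $\tr(uF^\dagger)=O(1)$, so the quotient is $O(1)$. The
other quotients are constant up to $O(1)$ by Eq.~(\ref{expand}). Equation
(\ref{moment}) closes the induction.

For the second half we repeat the induction, knowing now that all traces have
fluctuations $O(1)$. Then $E/\tau^*$ is constant up to $O(1/g)$, and
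Eq.~(\ref{expand}) applies to every product. The exceptional long trace drops out
of its linear part, because its partner $\tr(uF^\dagger)$ has zero mean. What
remains is a bounded linear combination of shorter traces. This proves
Eq.~(\ref{linear}).

{\it Shape of the Distribution}---
Let $W$ be a real trace with mean $m$ and variance $s^2$. Every polynomial linear
statistic of the transmission eigenvalues is such a trace, up to a constant. By
Eq.~(\ref{linear}), for continuously differentiable $f$,
\begin{equation}
\av{(W-m)f(W)}=\av{Kf'(W)}+\av{rf(W)},\qquad K=\partial W,\quad r=O(1/g).
\end{equation}
The quantity $K$ is a sum of traces of size $O(g)$ divided by $\tau$ or $\tau^*$,
so $K=\av K+O(1/g)$. The choice $f(x)=x-m$ shows that $\av K=s^2+O(1/g)$. Hence
\begin{equation}
\bigl|\av{s^2f'(W)-(W-m)f(W)}\bigr|\le\frac cg\,\bigl(\sup|f|+\sup|f'|\bigr).
\end{equation}
For continuous $0\le h\le1$, Stein's equation $s^2f'-(x-m)f=h-\int hw_G$ has a
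solution with $|f|\le\sqrt{\pi/2}/s$ and $|f'|\le2/s^2$ \cite{np}. Since
$s\le c$, the supremum over $h$ gives Eq.~(\ref{tv}).

For the conductance itself, the relations $\tr(A\Gamma)=\tr(B\Gamma')=0$ lead to
\begin{equation}
T-T_0=L+L^*+Q,\qquad L=\tr(CF),\quad Q=\tr(AFBF^\dagger).
\end{equation}
Use Eq.~(\ref{rec}) with $\omega=C^\dagger$ and with $\omega=AFB$. It shows that
$T-T_0$ is a divergence, plus a bounded term, plus $\tr(RA)\tr(BR')/\tau^*$. The
two traces in the last term are linear in $F$ and $F^\dagger$, respectively.
Equations (\ref{moment}) and (\ref{one}) thus give
$\|T-T_0\|_q\le c(\sqrt q+q/g)$. On the other hand $|Q|\le y$, so
$\|T-T_0\|_q\le g+c\sqrt q$. Using the first bound for $q\le g^2$ and the second
otherwise, we get $\|T-T_0\|_q\le c\sqrt q$ for all even $q$. This implies
Eq.~(\ref{tail}).

{\it Mean and Variance}---
Abbreviate $[u]=\av{\tr u}$. Averaging Eq.~(\ref{rec}) and using
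Eq.~(\ref{linear}),
\begin{equation}\label{avrec}
g[\omega F^\dagger]=\sum_{\omega=uSv}[Ru][vR']
-\sum_{\omega=uS^\dagger v}[uF^\dagger][S^\dagger vR']+\alpha\av E+O(1).
\end{equation}
Every bracket here is $O(g)$, as is $\av E$, and $[RA]=[BR']=0$. For constant
matrices $X_1,X_2$, and for a word $h$ without $S^\dagger$, it follows that
\begin{equation}\label{rules}
[X_1FX_2F^\dagger]=\frac{\tr(X_1\Gamma)\tr(X_2\Gamma')}g+O(1),\qquad
[AFhF^\dagger]=O(1),\qquad [hFBF^\dagger]=O(1).
\end{equation}
The first relation is immediate. In the second, each product in
Eq.~(\ref{avrec}) contains $[RA]$ or a factor $[RAFu]$, which vanishes by the
reproducing property. In the third, each contains $[BR']$ or a factor
$[vFBR']=-[ZvFBF^\dagger]$, and we use induction on the length of $h$.

Since $\av L=0$, the mean requires only $g\av Q=\alpha\av E+O(1)$, with
$\omega=AFB$. When $\alpha\ne0$ we have $B^T=B=-A$ and $R'^T=R^\dagger$. Using
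also $R^\dagger R=R-ZF^\dagger$, we find
\begin{equation}
E=-\tr(RAR^\dagger A)-\tr(RAFBS^\dagger R^\dagger)
=-\tr(RAR^\dagger A)-Q+\tr(AFBS^\dagger ZF^\dagger).
\end{equation}
By Eq.~(\ref{rules}) the last two terms have mean $O(1)$; for the last one, take
the complex conjugate. Substituting $R=\Gamma-FZ^\dagger$, the first has mean
$-\tr[(A\Gamma)^2]+O(1)$. This proves Eq.~(\ref{mean}).

For $\omega=C^\dagger$ and $\omega=AFB$, Eq.~(\ref{rec}) shows that
$\tr(\omega F^\dagger)$ equals $\mathcal D(\omega S^\dagger)/\tau^*$ up to a
constant and $O(1/g)$. Let $X$ be $L$ or $Q$, and let $X'(V)$ be its derivative
along $\delta S=V$. When $\sigma\ne0$ the gradient of $X$ has the symmetry of
$S$, so in all classes $\partial_MX=(2/\beta)X'(V)$. Therefore
\begin{equation}\label{cov}
\cov\bigl(X,\tr(\omega F^\dagger)\bigr)=\frac2{\beta g}\av{X'(R\omega R')}+O(1/g).
\end{equation}

We have $\av{L^2}=0$, so three covariances remain. For $\av{|L|^2}$ the average
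on the right of Eq.~(\ref{cov}) is, by Eq.~(\ref{rules}),
\begin{equation}
[CRC^\dagger R']=\tr(C\Gamma C^\dagger\Gamma')+|\tr(C\Gamma Z)|^2/g+O(1).
\end{equation}
For $\cov(L,Q)$ it is $[CRAFBR']=-[ZCRAFBF^\dagger]=O(1)$. For $\var Q$ it is
\begin{equation}
[ARAFBR'B\,F^\dagger]-[AFBS^\dagger R^\dagger AFB\,F^\dagger].
\end{equation}
Apply Eq.~(\ref{avrec}) to both brackets. In the first, splitting at $F$ gives
$[RARA][BR'BR']=\tr[(A\Gamma)^2]\tr[(B\Gamma')^2]$. Its other splittings contain
$[RA]=0$ or $[ARAFBF^\dagger]=O(1)$. The splittings of the second contain $[RA]$,
$[BR']$, $[AFBF^\dagger]$ or $[AFBS^\dagger ZF^\dagger]$, all of which are
$O(1)$. The difference is thus $\tr[(A\Gamma)^2]\tr[(B\Gamma')^2]/g+O(1)$. Adding
the contributions gives Eq.~(\ref{variance}) and completes the proof of (II).

{\it Discussion}---
Prompt processes can shift the conductance by an amount of order $n$, but they
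cannot widen its distribution beyond a fixed fraction of a conductance quantum.
With time-reversal symmetry and no spin, the limit is exactly twice the variance
for wide ideal leads. Equation (\ref{bound}) therefore tests the two-time-scale
model without any knowledge of the optical matrix: a variance above $1/4$, $1/6$
or $1/8$ excludes Poisson's kernel for {\it every} $Z$ in that class. The proof
used only that $A_0$ and $B_0$ are Hermitian with norm at most one, so the same
bounds hold for each transmission probability of a dot with several leads.

The two-peak structure of Ref.~\cite{bm} also finds its place. For $N=1$ the
limiting dot of Eq.~(\ref{extremal}) has $w(T)=1/[\pi\sqrt{T(1-T)}]$, which is
peaked at both ends. Equation (\ref{tv}) shows that such a departure from a
Gaussian can carry appreciable weight only while $g\var T$ remains bounded. The
crossover is controlled by the equilibrated flux, however many channels are
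present.

We have not determined the optimal constant for $\beta=2$ at finite $g$. It lies
between $1/8$ and $1/6$, and we conjecture that it is $1/8$. The estimate
$\|(1-P)Wk\|^2\le4/3$ is attained for $n=2$ and $Z=0$, so a proof would have to
improve on the factor two in Eq.~(\ref{garsia}).

\end{document}
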